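\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\newcommand{\ld}{\underline{d}}
\newcommand{\od}{\overline{d}}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Towers and the stable set conjecture]{Towers for dilations of the integers, and the stable set conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Hildebrand's conjecture on strings of consecutive integers in multiplicatively stable sets. Using Rokhlin towers, we identify the density threshold for strings of length $k$ with an extremal density in a lattice, and we compute it whenever $k$ or $k-1$ is prime.
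\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\N$ be the set of positive integers, and let $\ld(A)$, $\od(A)$ be the lower and upper densities of a set $A\subset\N$. A statement holds for \emph{almost all} $n$ if the exceptions have density zero. The set $A$ is \emph{stable} if for every $a\in\N$ we have $1_A(an)=1_A(n)$ for almost all $n$. A $k$\emph{-string} is a set of $k$ consecutive positive integers. We write $A^{(k)}=\{n: n,n+1,\dots,n+k-1\in A\}$ and
\[
\delta_k=\sup\big\{\ld(A): A\textrm{ is stable and }\ld(A^{(k)})=0\big\}.
\]

Stable sets arise in the study of the large prime factors of consecutive integers. The standard example is the set of $n$ with no prime factor above $n^\alpha$. Balog conjectured that $\delta_2=0$. Hildebrand proved this in \cite{H85}, and extended it as follows in \cite{H89}.

\begin{theorem}[Hildebrand]\label{thm:H}
For every $k\geq2$ we have $\delta_k\leq 1-1/(k-1)$.
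\end{theorem}

\noindent Hildebrand's \emph{stable set conjecture} asserts that $\delta_k=0$ for all $k$; see \cite{H85,H97} and the account in \cite{TT}. It would imply that, for every $\alpha>0$ and every $k$, a positive proportion of integers $n$ begin a $k$-string of $n^\alpha$-smooth numbers. Tao and Ter\"av\"ainen \cite{TT} obtained thresholds lower than Hildebrand's, in particular $1/3$ for $k=3$, for sets that are also uniformly distributed in short intervals. For general stable sets, to our knowledge, Theorem \ref{thm:H} has not been improved and the conjecture has remained open for every $k\geq3$.

We show that the conjecture is false for every $k\geq 3$. Let $\varphi$ be Euler's function.

\begin{theorem}\label{thm:counter}
For every $q\geq3$ there is a stable set of density $1-1/\varphi(q)$ containing no $q$-string. In particular, there is a stable set of density $1/2$ without three consecutive integers.
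\end{theorem}

The construction is part of an exact description of $\delta_k$. Call $S\subset\N$ \emph{$k$-admissible} if it contains no set $\{am,a(m+1),\dots,a(m+k-1)\}$ with $a,m\in\N$. Let $M_k(N)$ be the largest proportion of the divisors of $N$ that can form a $k$-admissible set. In terms of exponents of primes, the divisors of $N$ form a box in a lattice, and $M_k(N)$ is the greatest density of a subset of this box avoiding all translates of certain $k$-point configurations.

\begin{theorem}\label{thm:main}
For every $k\geq2$ we have
\[
\delta_k=\inf_{N}M_k(N)=\lim_{N\to\infty}M_k(N!).
\]
Moreover, there is a stable set of density $\delta_k$ containing no $k$-string.
\end{theorem}

\noindent The proof, in Section \ref{sec:proof}, follows a method of Avila and Candela \cite{AC}. They use a Rokhlin tower for commuting dilations of the circle to copy an extremal subset of a lattice into the circle, and conversely they read a lattice set off a typical orbit. Dilations of $\N$ do not preserve density, and strings involve addition as well. We deal with both points by building the towers on the logarithmic scale, where dilations become translations and neighbouring integers almost always lie on the same level. The closest earlier construction that we know is that of Matom\"aki, Radziwi{\l}{\l} and Tao \cite{MRT}, in which $n^{it}$, with $t$ depending on the scale, imitates prescribed values at the small primes.

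Section \ref{sec:apps} contains the proof of Theorem \ref{thm:counter} and the following estimates. They are best stated in terms of $\kappa_k=1/(1-\delta_k)$, so that Theorem \ref{thm:H} reads $\kappa_k\leq k-1$ and the conjecture reads $\kappa_k=1$.

\begin{theorem}\label{thm:bounds}
Let $k\geq3$ and let $p$ be the largest prime with $p\leq k$. Then $\kappa_k\geq p-1$, and the following hold.
\begin{enumerate}
\item[(i)] If $k$ is composite then $\kappa_k\leq k-2$.
\item[(ii)] If $k=p$ or $k=p+1$ then $\kappa_k=p-1$.
\item[(iii)] We have $\kappa_k\leq p+O\big((k-p+1)^4k^{-1/2}\log k\big)$, with an absolute implied constant.
\end{enumerate}
\end{theorem}

\noindent Thus Theorem \ref{thm:H} is optimal exactly when $k$ is prime, and
\[
\delta_3=\delta_4=\tfrac12,\qquad\delta_5=\delta_6=\tfrac34,\qquad\delta_7=\delta_8=\tfrac56.
\]
Harman \cite{Har} proved that, for each $\epsilon>0$, the interval $[n,n+n^{1/10+\epsilon}]$ contains a prime for almost all $n$. Hence (iii) gives $p-1\leq\kappa_k\leq p+o(1)$ as $k\to\infty$ in a set of density one.

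Finally, we show in Proposition \ref{prop:short} that uniform distribution in short intervals does not rescue the conjecture, and that the density condition of Tao and Ter\"av\"ainen for three sets is optimal.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent Let $\N_0=\N\cup\{0\}$. A measure-preserving action $(f_v)$ of $\N_0^d$ is \emph{free} if $f_u$ and $f_v$ agree only on a null set whenever $u\neq v$. We use the following form of Rokhlin's lemma.\footnote{The maps to which we apply it are invertible. That case goes back to Conze \cite{Conze} and to Katznelson and Weiss \cite{KW}.}

\begin{theorem}[{\cite[Theorem 1.2]{AC}}]\label{thm:AC}
Let $(f_v)$ be a free measure-preserving action of $\N_0^d$ on an atomless standard probability space, let $R\in\N$ and let $\epsilon>0$. There is a measurable set $Y$ such that the sets $f_v^{-1}(Y)$, $v\in\{0,\dots,R-1\}^d$, are disjoint and have total measure at least $1-\epsilon$.
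\end{theorem}

We first use a tower to cancel the effect of finitely many dilations by a weight that is constant on long intervals.

\begin{lemma}\label{lem:tower}
For every $j\in\N$ there are a bounded function $w_j:\N\to\N$ and a set $E_j\subset \N$ with $\od(E_j)<2^{-j}$ such that, for every $n\notin E_j$ and each of the first $j$ primes $\ell$,
\[
w_j(n+1)=w_j(n)\qquad\textrm{and}\qquad \ell\, w_j(\ell n)=w_j(n).
\]
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_j$ be these primes. On $\T=\R/\Z$, with Lebesgue measure $\mu$, let $f_v(y)=y+\sum_iv_i\log\ell_i$. This action is free, by unique factorization and the irrationality of $e^m$ for integers $m\neq0$. Take $Y$ as in Theorem \ref{thm:AC}. Let $W:\T\to\N$ equal $\prod_i\ell_i^{v_i}$ on the level $f_v^{-1}(Y)$, and $1$ outside the tower. If $y\in f_v^{-1}(Y)$ and $v_i\geq1$, then $y+\log\ell_i$ lies in the level obtained by decreasing $v_i$ by one. Hence
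\begin{equation}\label{eq:W}
\ell_i\,W(y+\log\ell_i)=W(y)\qquad(1\leq i\leq j)
\end{equation}
outside a set of measure at most $\epsilon+j/R$.

Since $W$ takes finitely many values, we can turn it into a step function with values in $\N$ by changing it on a set of measure at most $\epsilon$. Then \eqref{eq:W} holds outside a finite union of arcs $Z$ with $\mu(Z)\leq(j+2)\epsilon+j/R$. We choose $\epsilon$ and $R$ so that $\mu(Z)<2^{-j-1}$.

Let $w_j(n)=W(\log n)$. The set $\{t\in[1,x]:\log t\in Z\}$ consists of $O_j(\log x)$ intervals, of total length at most
\[
\int_{-\infty}^{\log x}1_Z(y)e^y\,dy\leq 2x\mu(Z).
\]
Also $w_j(n+1)\neq w_j(n)$ for only $O_j(\log x)$ integers $n\leq x$. We take $E_j$ to consist of the latter integers and those with $\log n\in Z$.
\end{proof}

Next we combine these weights. We cannot pass from $w_j$ to $w_{j+1}$ at a fixed point $X$, since a positive proportion of the pairs $n,2n$ with $n\leq X$ would be separated. Instead we switch according to the size of $nw_j(n)$, which the dilations preserve.

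\begin{proposition}\label{prop:w}
There is a function $w:\N\to\N$, with $w(n)\leq\log n$ for all large $n$, such that $w(n+1)=w(n)$ for almost all $n$, and such that for every $a\in\N$ we have $a\,w(an)=w(n)$ for almost all $n$.
\end{proposition}

\begin{proof}
Let $m_j=\max w_j$. Choose integers $X_1<X_2<\cdots$ such that for all $j\geq2$ we have $X_j\geq2m_jX_{j-1}$, $\log X_{j-1}\geq m_j+m_{j+1}$, and
\[
|(E_j\cup E_{j+1})\cap[1,x]|\leq2^{1-j}x\qquad\textrm{for all }x\geq X_{j-1}.
\]
Let $j(n)$ be the least $i$ with $nw_i(n)<X_i$, and let $w(n)=w_{j(n)}(n)$. If $X_{j-1}\leq n<X_j$ then $j(n)\in\{j,j+1\}$, so $w(n)\leq\log n$. The set
\[
E=\bigcup_{j\geq2}(E_j\cup E_{j+1})\cap[X_{j-1},X_j)
\]
has density zero, since $|E\cap[1,x]|\leq X_J+2^{1-J}x$ for every $J$.

Let $n\in[X_{j-1},X_j)\setminus E$ and let $\ell$ be one of the first $j$ primes. For $i<j$ we have $\ell nw_i(\ell n)\geq X_i$, and for $i\in\{j,j+1\}$ we have $\ell nw_i(\ell n)=nw_i(n)$. Therefore $j(\ell n)=j(n)$ and $\ell w(\ell n)=w(n)$. This proves the last assertion for prime $a$. The general case follows, because the preimage of a set of density zero under a dilation has density zero.

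For the same $n$ we have $w_i(n+1)=w_i(n)$ for $i\in\{j,j+1\}$, and $(n+1)m_{j+1}<X_{j+1}$. So $w(n+1)=w(n)$ unless $nv<X_j\leq(n+1)v$ for some integer $v\leq m_j$. This excludes at most $m_j\leq\log X_{j-1}$ integers in $[X_{j-1},X_j)$, and hence $O(\log^2x)$ integers up to $x$.
\end{proof}

We shall use $w$ to copy lattice configurations into $\N$. It is convenient to describe these configurations as random objects.

\begin{defn}
A random colouring $\xi:\N\to\Sigma$, with $\Sigma$ finite, is \emph{stationary} if $(\xi(an))_{n\in\N}$ has the same law as $(\xi(n))_{n\in\N}$ for every $a\in\N$. A random set $S\subset\N$ is stationary if $1_S$ is. Its \emph{intensity} is then $\P(n\in S)$, which does not depend on $n$.
\end{defn}

\begin{proposition}\label{prop:copy}
Let $\xi:\N\to\Sigma$ be stationary. There is a colouring $F:\N\to\Sigma$ with stable colour classes such that, for every $H\in\N$ and every $\Phi:\Sigma^H\to\R$,
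\begin{equation}\label{eq:copy}
\lim_{x\to\infty}\frac1x\sum_{n\leq x}\Big(\Phi\big((F(n+h))_{0\leq h<H}\big)-\E\,\Phi\big((\xi(n+h))_{0\leq h<H}\big)\Big)=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and set
\[
i(n)=\big\lfloor\sqrt{nw(n)}\big\rfloor,\qquad F(n)=\xi_{i(n)}(nw(n)).
\]
As $F(n)$ depends only on $nw(n)$, its colour classes are stable by Proposition \ref{prop:w}.

If $w(n+1)=w(n)=v$ and $i(n+1)\neq i(n)$, then $(vn,vn+v]$ contains a square. For a given $v$ this happens for at most $\sqrt{v(x+1)}$ integers $n\leq x$, and only values $v=O(\log x)$ occur. So for almost all $n$ both $w$ and $i$ are constant on $[n,n+H)$. The first term in \eqref{eq:copy} then equals
\[
Z_n=\Phi\Big(\big(\xi_{i(n)}(w(n)(n+h))\big)_{0\leq h<H}\Big).
\]
By stationarity, $\E Z_n$ is the second term in \eqref{eq:copy}.

The variables $Z_n$ are bounded, and $Z_n,Z_{n'}$ are independent unless $i(n)=i(n')$. For $n\leq x$ we have $i(n)=O(\sqrt{x\log x})$, so there are $O(i(n)\log x)=O(x^{2/3})$ integers $n'\leq x$ with $i(n')=i(n)$. Hence $\frac1x\sum_{n\leq x}Z_n$ has variance $O(x^{-1/3})$. By Chebyshev's inequality and the Borel--Cantelli lemma, \eqref{eq:copy} holds almost surely along the fourth powers $x=m^4$, and then along all $x$ by boundedness. By linearity only countably many $\Phi$ need be considered, so almost every $F$ is as required.
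\end{proof}

\begin{corollary}\label{cor:copy}
If some stationary random set of intensity $\delta$ almost surely contains no $k$-string, then some stable set of density $\delta$ contains no $k$-string.
\end{corollary}

\begin{proof}
Proposition \ref{prop:copy} gives a stable set $A$ of density $\delta$ such that $A^{(k)}$ has density zero. The set $A\setminus A^{(k)}$ has the required properties.
\end{proof}

We turn to the converse direction. Given $x_i\to\infty$ and $\omega_i\to\infty$ with $\omega_i\leq\sqrt{x_i}$, and a nonprincipal ultrafilter $\mathcal U$, define the \emph{logarithmic mean} of a bounded function $f:\N\to\R$ by
\[
\Lambda(f)=\lim_{i\to\mathcal U}\frac1{\log\omega_i}\sum_{x_i/\omega_i<n\leq x_i}\frac{f(n)}n.
\]
We write $\Lambda(E)$ for $\Lambda(1_E)$. The functional $\Lambda$ is positive, linear and translation invariant. Partial summation gives $\ld(E)\leq\Lambda(E)\leq\od(E)$, and a change of variable gives
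\begin{equation}\label{eq:dil}
\Lambda\big(n\mapsto f(an)\big)=a\,\Lambda(f1_{a\N})\qquad(a\in\N).
\end{equation}
In particular, if $\Lambda(E)=0$ then $\Lambda(\{n:an+b\in E\})=0$. The next lemma is a standard application of the Tur\'an--Kubilius argument.

\begin{lemma}\label{lem:equi}
If $A$ is stable then $\Lambda(\{n:Nn+j\in A\})=\Lambda(A)$ for all $N,j\in\N$.
\end{lemma}

\begin{proof}
Denote the left side by $\alpha(N,j)$. It equals $N\Lambda(A\cap(j+N\Z))$. Let $u\in\N$ be coprime to $N$, and let $\mathcal P$ be a finite set of primes congruent to $u$ modulo $N$. Put $\lambda=\sum_{\ell\in\mathcal P}1/\ell$ and $\nu=\sum_{\ell\in\mathcal P}1_{\ell\N}$. Since $\Lambda$ gives periodic functions their usual mean, we have $\Lambda((\nu-\lambda)^2)\leq\lambda$. If $f$ is the indicator function of $A\cap(uj+N\Z)$, the Cauchy--Schwarz inequality therefore gives
\[
|\Lambda(f)-\lambda^{-1}\Lambda(f\nu)|\leq\lambda^{-1/2}.
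\]
By \eqref{eq:dil} and stability, $\Lambda(f1_{\ell\N})=\ell^{-1}\Lambda(A\cap(j+N\Z))$ for each $\ell\in\mathcal P$. Dirichlet's theorem lets us take $\lambda$ arbitrarily large, so $\alpha(N,uj)=\alpha(N,j)$.

Thus $\alpha(N,j)$ has the same value $\gamma(N)$ for all $j$ coprime to $N$. For general $j$, stability gives $\alpha(N,j)=\gamma(N/\gcd(N,j))$. Summing over $1\leq j\leq N$, we obtain $N\Lambda(A)=\sum_{M\mid N}\varphi(M)\gamma(M)$. By induction on $N$ it follows that $\gamma(N)=\Lambda(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be stable with $\ld(A^{(k)})=0$. Choose $x_i\to\infty$ such that $\epsilon_i=|A^{(k)}\cap[1,x_i]|/x_i\to0$, and then $\omega_i\to\infty$ with $\omega_i\leq\sqrt{x_i}$ and $\epsilon_i\omega_i\to0$. The resulting mean satisfies $\Lambda(A^{(k)})=0$.

Fix $N$, and let $S_n$ be the set of divisors $j$ of $N$ with $Nn+j\in A$. Suppose that $S_n$ contains $a(m+h)$ for $0\leq h<k$. Then $a\mid N$, and $n'=(N/a)n+m$ satisfies $a(n'+h)\in A$ for all these $h$. So either $n'\in A^{(k)}$, or $1_A(a(n'+h))\neq1_A(n'+h)$ for some $h$. There are finitely many choices of $a$ and $m$, so $S_n$ is $k$-admissible for all $n$ outside a set of mean zero. By Lemma \ref{lem:equi}, the proportion of the divisors of $N$ lying in $S_n$ has mean $\Lambda(A)$. Hence $\ld(A)\leq\Lambda(A)\leq M_k(N)$, and so $\delta_k\leq\inf_NM_k(N)$.

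Now let $\delta=\limsup_NM_k(N!)$. Let $S'_N$ be a $k$-admissible set of divisors of $N!$ of maximal size, and let $g_N$ be a uniformly random divisor of $N!$. The exponent of each prime in $N!$ tends to infinity, so for every $a\in\N$ the total variation distance between the laws of $ag_N$ and $g_N$ satisfies
\begin{equation}\label{eq:folner}
d_{\mathrm{TV}}(ag_N,g_N)\to0\qquad(N\to\infty).
\end{equation}
The random set $\{n:ng_N\in S_N'\}$ contains no $k$-string, and contains $1$ with probability $M_k(N!)$. Take a weak limit of the laws of these sets on $\{0,1\}^\N$, along a subsequence on which $M_k(N!)\to\delta$. By \eqref{eq:folner} we obtain a stationary random set of intensity $\delta$ which almost surely contains no $k$-string. Corollary \ref{cor:copy} gives a stable set of density $\delta$ with no $k$-string. Therefore $\delta\leq\delta_k\leq\inf_NM_k(N)$, which proves the theorem.
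\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Stable sets without strings}
\noindent Modified Dirichlet characters are a classical source of multiplicative functions with no long constant runs; see \cite{LL}. Their level sets are not stable, but a randomly chosen level set is stationary.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\chi:\N\to(\Z/q\Z)^\times$ be the completely multiplicative function with $\chi(\ell)=\ell\bmod q$ for primes $\ell\nmid q$, and $\chi(\ell)=1$ for primes $\ell\mid q$. Let $u$ be uniformly distributed in $(\Z/q\Z)^\times$. The colouring $n\mapsto u\chi(n)$ is stationary, so $S=\{n:u\chi(n)\neq1\}$ is a stationary random set of intensity $1-1/\varphi(q)$. Every $q$-string contains an integer $n\equiv u^{-1}\pmod q$, and this integer is not in $S$. Corollary \ref{cor:copy} completes the proof.
\end{proof}

\noindent It follows that
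\begin{equation}\label{eq:lower}
\kappa_k\geq\max_{q\leq k}\varphi(q)\geq p-1,
\end{equation}
where from now on $k\geq3$ and $p$ is the largest prime not exceeding $k$.

\subsection{Strings of composite length}
\noindent Let $\delta=\delta_k$, so that $\delta\geq1/2$. The proof of Theorem \ref{thm:main} provides a stationary random set $S$ of intensity $\delta$ with almost surely no $k$-string. By stationarity, $\P(x,y\in S)$ depends only on $y/x$, and we denote it by $c(y/x)$.

We shall study $S$ near a highly divisible element. The next lemma ensures that $S$ is not sparser there than elsewhere. Its proof is a randomized form of a construction of Heath-Brown \cite{HB}, which was also used in \cite{H85}.

\begin{lemma}\label{lem:HB}
Let $s$ be uniformly distributed on a finite set of non-zero integers that is symmetric about $0$. For every $\epsilon>0$ there is an integer $K>k$ such that $\E\,c\big(1+\frac1{Ks}\big)\geq\delta^2-\epsilon$.
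\end{lemma}

\begin{proof}
Take an integer $r>1+1/\epsilon$ and independent copies $s_1,\dots,s_{r-1}$ of $s$. Let $u_r=1$, and for $i=r-1,\dots,1$ in turn let $u_i=D_is_iu_{i+1}$. Here $D_i\in\N$ is a constant, chosen to be divisible by every possible value of $(k+1)(u_{i+1}+\dots+u_j)$ for $i<j\leq r$. Since $|u_i|\geq2|u_{i+1}|$ at each step, every sum of consecutive terms is non-zero and has the sign of its first term.

Put $x_i=|u_1+\dots+u_i|$. For $i<j$ we have
\[
\frac{x_j}{x_i}=1+\frac1{K_{ij}s_i},\qquad\textrm{where}\quad K_{ij}=\frac{D_iu_{i+1}}{u_{i+1}+\dots+u_j}\cdot\frac{u_1+\dots+u_i}{u_i}.
\]
The first factor of $K_{ij}$ is a non-zero multiple of $k+1$ depending only on $s_{i+1},\dots,s_{r-1}$. The second is a non-zero integer depending only on $s_1,\dots,s_{i-1}$. Hence $K_{ij}$ is independent of $s_i$.

For any fixed values of the $x_i$, the sum $\sum_{i,j}c(x_j/x_i)$ is the second moment of $\sum_i1_S(x_i)$, so it is at least $r^2\delta^2$. The average of $c(x_j/x_i)$ over $i<j$ is thus at least $\delta^2-1/(r-1)$. Taking expectations, we find $i<j$ and a value $K$ of $K_{ij}$ for which the required inequality holds. As $s$ is symmetric, we may replace $K$ by $|K|$.
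\end{proof}

In the rest of this subsection, intervals are intervals of integers.

\begin{lemma}\label{lem:T}
There is a random set $T\subset[-k,k]\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item[(a)] $T$ meets every interval of $k$ integers contained in $[-k,k]$.
\item[(b)] For $1\leq j\leq k$, the vectors $(1_T(jh))_{|h|\leq k/j}$ and $(1_T(h))_{|h|\leq k/j}$ have the same law.
\item[(c)] $\P(h\in T)\leq1-\delta$ for every $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be uniform on the positive and negative divisors of $N!$, independently of $S$. Let $K$ be given by Lemma \ref{lem:HB} with $\epsilon=1/N$, and let
\[
T_N=\{h\in[-k,k]:|Ks+h|\notin S\}.
\]
Since $K>k$, this set satisfies (a) almost surely. It has the same law as $-T_N$. We have $\P(0\notin T_N)=\delta$ and
\[
\P(0\notin T_N,\ 1\in T_N)=\delta-\E\,c\Big(1+\frac1{Ks}\Big)\leq\delta(1-\delta)+\frac1N.
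\]
By \eqref{eq:folner}, replacing $s$ by $js$ changes the law of $(1_{T_N}(jh))_{|h|\leq k/j}$ by $o(1)$ in total variation, uniformly in $K$. After this replacement the vector records whether $j|Ks+h|\notin S$, so by stationarity it has the law of $(1_{T_N}(h))_{|h|\leq k/j}$.

Take a limit of the laws of $T_N$ along a subsequence, and condition on the event that $0$ is not in the set. The conditioning preserves (a) and the symmetry. It also preserves (b), since both vectors there have the same coordinate at $h=0$. We obtain (c) for $h=1$, and then for all $h$ by (b) and symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}, parts (i) and (ii)]
The set $T$ meets $[0,k-1]$ and omits $0$. So $(k-1)(1-\delta)\geq1$, which recovers Hildebrand's bound $\kappa_k\leq k-1$.

Now let $k=jl$ with $j,l\geq2$. Let $U$ be the event that $T$ meets $[1,j-1]$, and $V$ the event that $T$ meets $[j-k+1,-1]$. If neither occurs then $T$ misses $k-1$ consecutive integers, and by (a) it contains both of their neighbours $j$ and $j-k$. Using (b), we deduce that
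\[
1-\P(U\cup V)\leq\P(j,\,j-k\in T)=\P(1,\,1-l\in T)\leq\P(U\cap V).
\]
The last step holds because $j\geq 2$ and $l\leq k-j$. Together with (c), this gives
\[
1\leq\P(U)+\P(V)\leq(k-2)(1-\delta),
\]
which is (i). Part (ii) follows from these two upper bounds and \eqref{eq:lower}.
\end{proof}

By Dickman's theorem, for $1/2\leq\alpha<1$ the integers $m$ with no prime factor above $m^\alpha$ form a stable set of density $1+\log\alpha$. Part (i) therefore has the following consequence, for which Theorem \ref{thm:H} would require $\alpha>e^{-1/(k-1)}$.

\begin{corollary}
Let $k$ be composite and let $e^{-1/(k-2)}<\alpha<1$. The set of $n$ such that no $m\in\{n,\dots,n+k-1\}$ has a prime factor above $m^\alpha$ has positive lower density. In particular, this holds for $k=4$ whenever $e^{-1/2}<\alpha<1$.
\end{corollary}

\subsection{The role of the largest prime below $k$}
\noindent For part (iii) we examine the gaps in the complement of an extremal set. A convexity argument shows that gaps longer than $p$ mostly occur in long runs of equal gaps. Such a run has composite common difference, and this conflicts with stability.

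\begin{proof}[Proof of Theorem \ref{thm:bounds}, part (iii)]
Let $G=k-p+1$. Since $\kappa_k\leq k\leq p+G$, we may assume that $k$ is large and that $G\leq k^{1/6}$. Let $B$ be the complement of the stable set in Theorem \ref{thm:main}. It is stable, it meets every $k$-string, and by \eqref{eq:lower} its density $\beta=1/\kappa_k$ is at most $1/(k-G)$. Fix any logarithmic mean $\Lambda$.

A \emph{gap} is an interval $[t,t')$ where $t<t'$ are consecutive elements of $B$. Its length is at most $k$. The \emph{frequency} of a family of disjoint intervals is the mean of the set of their left ends. If intervals of bounded length partition the large integers, then by translation invariance the mean of a bounded function is unchanged when its values on each interval are summed and placed at the left end. We use this fact repeatedly.

Let $Q(n)$ be the length of the gap containing $n$, with $Q(n)=1$ for $0\leq n<\min B$. Then $\Lambda(1/Q)=\beta$, and so $\Lambda((k-Q)/Q)=k\beta-1\leq2G/k$. Call a gap \emph{short} if its length is at most $2k/3$. We deduce that
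\begin{equation}\label{eq:short}
\Lambda(Q\leq k/2)\leq\frac{2G}k,\qquad\textrm{and short gaps have frequency at most }\frac{6G}{k^2}.
\end{equation}

For $\ell\in\N$, an \emph{$\ell$-block} is an interval $[\ell t,\ell t')$ where $[t,t')$ is a gap. On this block the function $Q_\ell(n)=Q(\lfloor n/\ell\rfloor)$ equals $t'-t$. By stability, $\ell B$ and $B\cap\ell\N$ differ by a set of density zero. Apart from exceptions of mean zero, which we ignore, the $\ell$-blocks are thus the intervals between consecutive elements of $B\cap\ell\N$, and they are unions of gaps. By \eqref{eq:dil} and translation invariance, $n\mapsto f(\lfloor n/\ell\rfloor)$ has the same mean as $f$. Hence $(Q_\ell,Q_{2\ell})$ has the same distribution under $\Lambda$ as $(Q,Q_2)$. We write $Q_\ell^+=\max(Q_\ell,p)$ and $Q^+=Q_1^+$.

We first claim that
\begin{equation}\label{eq:double}
\Lambda(Q^+\neq Q_2^+)\leq60G^3/k.
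\end{equation}
Let $\Psi(y)=\max(y-p,0)^2$. The function $\Psi(Q)/Q-\Psi(Q_2)/Q_2$ has mean zero. Its sum over a $2$-block made of gaps of lengths $q_1,\dots,q_r$ is
\[
J=\Psi(q_1)+\dots+\Psi(q_r)-2\Psi\Big(\frac{q_1+\dots+q_r}2\Big).
\]
If $r=1$ then $J=\Psi(q_1)$, as $q_1/2\leq p$. If $r=2$, label the lengths so that $q_1\geq q_2$. Then $J=(q_1-q_2)^2/2$ when $q_2\geq p$, and $J\geq\Psi(q_1)/2$ when $q_2<p$. So for $r\leq2$ we have $J\geq0$, and $J\geq1/2$ unless $Q^+=Q_2^+$ throughout the block.

If $r\geq3$ then $J\geq-2G^2$, and the block contains a short gap because its length is at most $2k$. By \eqref{eq:short} these blocks have frequency at most $6G/k^2$. Since the total mean is zero, the blocks with $r\leq2$ and $J\geq1/2$ have frequency at most $24G^3/k^2$. Adding the two frequencies and multiplying by $2k$ gives \eqref{eq:double}.

Let $L$ be the power of $2$ in $[k,2k)$. Applying \eqref{eq:double} at each of the $\log_2L$ doublings, we get $\Lambda(Q^+\neq Q_L^+)=O(G^3k^{-1}\log k)$. Both functions are constant on gaps. Call a gap \emph{bad} if they differ on it. Treating short gaps by \eqref{eq:short}, we see that bad gaps have frequency $O(G^3k^{-2}\log k)$. The $L$-blocks have frequency $\beta/L=O(k^{-2})$. So for all $n$ outside a set of mean $O(G^3k^{-1/2}\log k)$, the integers of $[n,n+k^{3/2}]$ lie in a single $L$-block and in no bad gap. For these $n$ the function $Q^+$ is constant on this interval.

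Suppose that such an $n$ has $Q(n)=q>p$. Then $q$ is composite, so it has a prime factor $\ell\leq\sqrt k$. The right end $t$ of the $\ell$-block containing $n$ lies in $B\cap\ell\N$, and $n<t\leq n+k^{3/2}$. All gaps meeting $[n,t)$ have length $q$, so both ends of the gap containing $n$ are divisible by $\ell$. This gap is therefore an $\ell$-block, and $Q_\ell(n)=q/\ell\leq k/2$. By \eqref{eq:short}, for each $\ell$ the set where $Q_\ell\leq k/2$ has mean at most $2G/k$. Summing over $\ell\leq\sqrt k$, we conclude that
\[
\Lambda(Q>p)=O(G^3k^{-1/2}\log k).
\]
Finally,
\[
\beta=\Lambda(1/Q)\geq\frac1p-\Big(\frac1p-\frac1k\Big)\Lambda(Q>p)\geq\frac1p\Big(1-O(G^4k^{-3/2}\log k)\Big),
\]
and (iii) follows on taking reciprocals.
\end{proof}

\subsection{Sets that are uniformly distributed in short intervals}
\noindent A set $A$ is \emph{uniformly distributed in short intervals with density} $\rho$ if for every $q\in\N$ we have
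\begin{equation}\label{eq:ud}
\lim_{H\to\infty}\limsup_{x\to\infty}\frac1x\sum_{n\leq x}\Big|\frac1H\sum_{0\leq h<H}1_A(n+qh)-\rho\Big|=0.
\end{equation}
Tao and Ter\"av\"ainen \cite{TT} proved that if three stable sets $A_1,A_2,A_3$ have this property, with densities whose sum exceeds $1$, then $\bigcap_{i}(A_i-i)$ has positive lower density. They identified local Bohr structure as the obstacle to going further; see also Sawin's dynamical models \cite{Saw}. Proposition \ref{prop:copy} shows that this obstacle occurs for actual stable sets.

\begin{proposition}\label{prop:short}
\textup{(i)} Let $\rho_1,\rho_2,\rho_3>0$ have sum at most $1$. There are stable sets $A_1,A_2,A_3$, uniformly distributed in short intervals with these densities, such that $\bigcap_{i}(A_i-i)$ contains no positive integer.

\textup{(ii)} There is a stable set, uniformly distributed in short intervals with density $1/6$, that contains no $3$-string.
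\end{proposition}

\begin{proof}
Let $\theta$ be uniformly distributed in $\T$. Dilations preserve Haar measure, so $(an\theta)_n$ has the same law as $(n\theta)_n$ for every $a\in\N$.

For (i), let $I_1=(0,\rho_1)$, $I_3=(0,\rho_3)$ and $I_2=\{y\in\T:2y\in(1-\rho_2,1)\}$. The sets $S_i=\{n:n\theta\in I_i\}$ define a stationary colouring with values in $\{0,1\}^3$. If $n+1\in S_1$ and $n+3\in S_3$, then $2(n+2)\theta\in(0,\rho_1+\rho_3)$, so $n+2\notin S_2$.

For (ii), take the colouring $u\chi$ from the proof of Theorem \ref{thm:counter}, with $q=3$ and with $u$ independent of $\theta$. Let $b(n)=0$ if $u\chi(n)=1$, and $b(n)=1$ otherwise. The set
\[
S=\big\{n:n\theta\in b(n)/3+(0,1/6)\big\}
\]
is stationary with intensity $1/6$. Suppose that $n,n+1,n+2\in S$, and write $(n+h)\theta=b(n+h)/3+y_h$ with $y_h\in(0,1/6)$. Taking the second difference gives
\[
\tfrac13\big(b(n)-2b(n+1)+b(n+2)\big)+(y_0-2y_1+y_2)\in\Z.
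\]
Since $b$ is not constant on any $3$-string, the first term is congruent to $\pm1/3$ modulo $1$. The second has absolute value less than $1/3$, a contradiction.

In both cases the random set is defined, conditionally on $u$ in (ii), by conditions $m\theta\in I$, where $I$ is a union of at most two arcs and has the prescribed measure $\rho$. The $j$th Fourier coefficient of $1_I$ is $O(1/|j|)$. Hence the conditions at $m$ and $m'$ have covariance $O(\gcd(m,m')^2/(mm'))$, which tends to zero when $m\to\infty$ and $0<|m-m'|\leq qH$. So for these random sets, the absolute value in \eqref{eq:ud} has expectation at most $H^{-1/2}+o(1)$ as $n\to\infty$.

Proposition \ref{prop:copy} now gives stable sets satisfying \eqref{eq:ud}, in which the forbidden pattern has density zero. Deleting a set of density zero removes the pattern altogether.
\end{proof}

Theorem \ref{thm:main} describes $\delta_k$ for every $k$, but we have not evaluated it when $k$ and $k-1$ are both composite. The first such case is $k=9$, where our results give $6\leq\kappa_9\leq7$. They suggest that the sets of Theorem \ref{thm:counter} may always be extremal.

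\begin{question}
Is it true that $\kappa_k=\max_{q\leq k}\varphi(q)$ for every $k\geq 3$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AC} A. Avila and P. Candela, \emph{Towers for commuting endomorphisms, and combinatorial applications}, Ann. Inst. Fourier \textbf{66} (2016), 1529--1544.

\bibitem{Conze} J.-P. Conze, \emph{Entropie d'un groupe ab\'elien de transformations}, Z. Wahrscheinlichkeitstheorie Verw. Gebiete \textbf{25} (1972), 11--30.

\bibitem{Har} G. Harman, \emph{Primes in short intervals}, Math. Z. \textbf{180} (1982), 335--348.

\bibitem{HB} D. R. Heath-Brown, \emph{The divisor function at consecutive integers}, Mathematika \textbf{31} (1984), 141--149.

\bibitem{H85} A. Hildebrand, \emph{On a conjecture of Balog}, Proc. Amer. Math. Soc. \textbf{95} (1985), 517--523.

\bibitem{H89} A. Hildebrand, \emph{On integer sets containing strings of consecutive integers}, Mathematika \textbf{36} (1989), 60--70.

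\bibitem{H97} A. Hildebrand, \emph{Multiplicative properties of consecutive integers}, in Analytic Number Theory (Kyoto, 1996), London Math. Soc. Lecture Note Ser. \textbf{247}, Cambridge Univ. Press, 1997.

\bibitem{KW} Y. Katznelson and B. Weiss, \emph{Commuting measure-preserving transformations}, Israel J. Math. \textbf{12} (1972), 161--173.

\bibitem{LL} D. H. Lehmer and E. Lehmer, \emph{On runs of residues}, Proc. Amer. Math. Soc. \textbf{13} (1962), 102--106.

\bibitem{MRT} K. Matom\"aki, M. Radziwi{\l}{\l} and T. Tao, \emph{An averaged form of Chowla's conjecture}, Algebra Number Theory \textbf{9} (2015), 2167--2196.

\bibitem{Saw} W. Sawin, \emph{Dynamical models for Liouville and obstructions to further progress on sign patterns}, J. Number Theory \textbf{213} (2020), 1--15.

\bibitem{TT} T. Tao and J. Ter\"av\"ainen, \emph{Value patterns of multiplicative functions and related sequences}, Forum Math. Sigma \textbf{7} (2019), e33.

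\end{thebibliography}

\end{document}
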